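\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\mPl}{m_{\rm Pl}}
\newcommand{\mNLSP}{m_{\rm NLSP}}
\newcommand{\tNLSP}{\tau_{\rm NLSP}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{A Sum Rule for Gravitino Freeze-In}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the supersymmetry algebra fixes an integral of the thermal production rate of light gravitinos. This sum rule involves only the enthalpy of the plasma and the scale of supersymmetry breaking. It includes decays, scattering and medium effects to all orders in the gauge and Yukawa couplings, and it leads to a formula for the abundance whose free-field limit is the known freeze-in yield. Because the rate is positive, the abundance has a ceiling which is independent of the superpartner spectrum. Freeze-in from degenerate superpartners reaches about half of this ceiling. If thermal gravitinos are the dark matter, the mass and lifetime of the next-to-lightest superpartner therefore suffice to bound the reheating temperature from below. The derivation rests on the usual convergence assumptions of current algebra, and we verify its one-particle limit at order $\alpha_s$.
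\end{abstract}

\maketitle

\section{Introduction}

A light gravitino is an unusually predictive dark matter candidate, because one scale, $F=\sqrt3\,m_{3/2}\mPl$, controls both its mass and its couplings. Here $\mPl$ is the reduced Planck mass. Since the work of \cite{MMY}, its production from the primordial plasma has been divided into two parts:
\begin{itemize}
\item[a)] Scattering at temperatures far above the superpartner masses gives a yield proportional to the reheating temperature, $T_R$.
\item[b)] Decays of superpartners in equilibrium, known as freeze-in \cite{FIMP}, give a yield independent of $T_R$.
\end{itemize}
Cheung, Elor and Hall \cite{CEH} showed that b) dominates over a wide range of $T_R$, with $Y_{3/2}\propto\sum_i m_i^3/F^2$. The dark matter abundance then determines the lifetime of the next-to-lightest superpartner (NLSP) from the superpartner masses $m_i$. This result has since been used to bound those masses \cite{HRV}, and it has been extended to $T_R\ll m_i$ \cite{MS}.

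The prediction has two limitations. First, it uses tree-level widths at temperatures comparable to the masses, where decays and scattering cannot be cleanly separated. Calculations of a) \cite{scatt} do not fill this gap. The most recent one assumes a temperature above every superpartner mass, and finds that resummation schemes differ by factors of $1.5$ to $3$ \cite{BGJ}. Second, the prediction is controlled by the heaviest superpartners, which are the hardest to discover.

In this paper we derive a relation which has neither limitation. Let $\Gamma_\pm(k)$ be the complete rates at which gravitinos of momentum $k$ and helicity $\pm1/2$ approach equilibrium in a plasma with enthalpy density $w=\rho+p$. Then\footnote{If part of the plasma feels no supersymmetry breaking at all, its share of the integral is a delta function at $k=0$. We always include such a term. It produces no gravitinos.}
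\be
\int_0^\infty\frac{dk}{k^2}\,\big[\Gamma_+(k)+\Gamma_-(k)\big]=\frac{2\pi w}{F^2}.
\label{eq:sum}
\ee
Masses and couplings can move spectral weight from one momentum to another, but at fixed $w$ they cannot change the total. For radiation domination with $g_*$ degrees of freedom, the freeze-in yield from all thermal processes becomes
\be
Y_{3/2}=\frac{\sqrt{10}}{\pi^2\sqrt{g_*}\,m_{3/2}^2\mPl}\int_0^{T_R}\!dT\,T^2\,\cE(T).
\label{eq:yield}
\ee
All model dependence resides in an efficiency $\cE$, which obeys $0\le\cE\le4.61$. The formula of \cite{CEH} is the free-field limit of \Eq{eq:yield}. In the interacting theory, thermal gravitino dark matter requires
\be
\tNLSP\le1.3\ {\rm ms}\,\left(\frac{100}{g_*}\right)\left(\frac{T_R}{\rm TeV}\right)^{6}\left(\frac{\rm TeV}{\mNLSP}\right)^{5},
\label{eq:tau}
\ee
whatever the rest of the spectrum may be. As we will see, no spectrum-independent argument can lower the coefficient by more than a factor of about four.

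Several earlier ideas enter the derivation. The closest is due to Leigh and Rattazzi \cite{LR}, who expressed the rate as a thermal correlator and discussed the Ward identity relating the supercurrent to the stress tensor. They used it to argue against a proposed production rate of order $T^8/F^2$ at high temperature \cite{Fischler}. We find that a rate of this form is instead a universal upper limit. The method is that of the Adler--Weisberger sum rule \cite{AW}, and the one-particle limit of \Eq{eq:sum} is the dispersion relation for the Volkov--Akulov interaction \cite{VA}, whose positivity was studied in \cite{Bellazzini}. Sum rules are also known for the collective goldstino of cold atomic mixtures \cite{BHS}, and they have been used to bound dark matter scattering in materials \cite{LP}. To our knowledge, \Eq{eq:sum} and its cosmological consequences are new.

\section{Gravitino Cosmology at All Orders}

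Consider any renormalizable supersymmetric theory with arbitrary soft terms, in equilibrium at temperature $T$ and zero chemical potential. We work at leading order in $1/F$ and take $m_{3/2}\ll T$. The helicity $\pm1/2$ gravitinos are then goldstinos \cite{Fayet}, with the interaction
\be
{\cal L}=-\frac{1}{\sqrt2F}\,G^\alpha\,\partial_\mu S^\mu_\alpha+{\rm h.c.}
\label{eq:L}
\ee
Here $S^\mu$ is the supercurrent of the plasma, normalized to $\{Q,\bar Q\}=2\sigma^\mu P_\mu$. Its divergence is proportional to the soft terms. Helicity $\pm3/2$ states are produced at a rate of order $T^6/\mPl^2$, which lies below our ceiling by a factor of order $m_{3/2}^2/T^2$, and we drop them. We also leave out non-thermal sources, such as decays of the inflaton or of frozen-out NLSPs.

To all orders in the couplings of the plasma, the goldstino distributions obey \cite{BSW}
\be
(\partial_t-Hk\,\partial_k)f_\pm=\Gamma_\pm(k)\,\big[n_F(k)-f_\pm\big],
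\label{eq:kinetic}
\ee
where $n_F$ is the Fermi distribution. The rate is $1/2k$ times the on-shell spectral function of the operator that couples to the goldstino.

\subsection{The Sum Rule}

Let the goldstino momentum be $K^\mu=\omega v^\mu$, with $v^\mu=(1,0,0,1)$. Its wavefunction is $\sqrt{2k}\,\zeta$, where $k=|\omega|$ and the commuting spinor $\zeta$ satisfies $\zeta\sigma^\mu\bar\zeta=v^\mu$. Define
\be
J^\mu=\zeta^\alpha S^\mu_\alpha,\qquad N=v_\mu J^\mu,\qquad O=\partial_\mu J^\mu .
\ee
For $A,B\in\{N,O\}$, introduce the retarded functions
\be
R_{AB}(\omega)=\int d^4x\,\theta(t)\,e^{i\omega(t-z)}\,\langle\{A(x),B^\dagger(0)\}\rangle .
\ee
For real $\omega$, the spectral function $\varrho_A=2\,{\rm Re}\,R_{AA}$ is the same integral without $\theta(t)$. It is a thermal sum of squared matrix elements, so it is non-negative. Since $O=\partial\cdot J$, we have $\varrho_O=\omega^2\varrho_N$. With the coupling in \Eq{eq:L}, the two helicities have the rates
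\be
\Gamma_\pm(k)=\frac{\varrho_O(\pm k)}{2F^2}=\frac{k^2\varrho_N(\pm k)}{2F^2}.
\label{eq:rate}
\ee
The corresponding self-energy, defined as a shift in the squared energy, is $\Pi(\omega)=-i\omega R_{OO}(\omega)/F^2$.

We make two assumptions, both customary in current algebra. The first is that the anticommutators fall off along the light cone fast enough to define the $R_{AB}$ and to integrate by parts. They vanish outside the light cone, and $t-z\ge0$ inside the forward cone, so the $R_{AB}$ are analytic for ${\rm Im}\,\omega>0$. The second is the no-subtraction condition
\be
\Pi(\omega)/\omega^2\to0\quad{\rm as}\quad|\omega|\to\infty,\quad{\rm Im}\,\omega\ge0 .
\label{eq:nosub}
\ee
The self-energy is a forward scattering amplitude on the plasma. In a renormalizable theory nothing of spin greater than one is exchanged, so in perturbation theory this amplitude grows at most as $\omega$ times logarithms. The known scattering rate, $\Gamma\propto\ln k$ \cite{scatt,BGJ}, is an example. Thus \Eq{eq:nosub} holds with a full power to spare.

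Now insert $O=\partial\cdot J$ and integrate by parts. We do so first for the operator at $x$ and then, using translation invariance, for the operator at the origin. The result is
\bea
R_{OO}&=&-i\omega R_{NO}-C_O,\nonumber\\
R_{NO}&=&i\omega R_{NN}+C_N,
\label{eq:ward}
\eea
where the derivative of $\theta(t)$ gives the contact terms
\bea
C_O&=&\int d^3x\,e^{-i\omega z}\langle\{J^0(x),O^\dagger(0)\}\rangle_{t=0},\nonumber\\
C_N&=&\int d^3x\,e^{-i\omega z}\langle\{N(x),J^{0\dagger}(0)\}\rangle_{t=0}.
\eea

Neither soft masses nor Schwinger terms can modify $C_N$, for the following reason. With covariant renormalization, a contact term is a polynomial in $K=\omega v$ whose coefficients are expectation values of gauge-invariant local operators. Because $v$ is null, an operator contracted with $j$ factors of $v$ has spin $j$. Its dimension is then at least $j+2$, unless it is a total derivative, in which case its expectation value vanishes.

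The term of order $\omega^l$ in $C_N$ has spin $l+2$ and dimension at most $4-l$. Hence $l=0$ and the dimension is exactly four, which leaves no room for a soft mass. The unbroken algebra therefore applies, and gives
\be
C_N=2v_\mu v_\nu\langle T^{\mu\nu}\rangle=2w.
\ee
The term of order $\omega^l$ in $C_O$ has spin $l+1$. Its dimension is again at most $4-l$, since $O$ carries at least one power of a soft mass. Hence $C_O$ is a constant, whose value will not matter.

Combining the two lines of \Eq{eq:ward}, we obtain
\be
R_{NN}(\omega)=\frac{2iw}{\omega}+\frac{R_{OO}(\omega)+C_O}{\omega^2}.
\ee
By \Eq{eq:nosub}, only the first term contributes on a large semicircle in the upper half plane, where it integrates to $-2\pi w$. Cauchy's theorem then says that $R_{NN}$ integrates to $2\pi w$ along a line just above the real axis. Taking the real part,
\be
\int_{-\infty}^{\infty}d\omega\,\varrho_N(\omega)=4\pi w .
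\ee
Together with \Eq{eq:rate}, this is \Eq{eq:sum}.\footnote{Should $\Pi/\omega^2$ tend to a nonzero constant $b$, then $2w$ is replaced by $2w+bF^2$. The front velocity of the goldstino is $(1-b)^{-1/2}$, so causality requires $b\le0$. The upper bounds in this paper would be unaffected.}

It follows that at every temperature
\be
dP(k)=\frac{F^2}{2\pi w}\,\big[\Gamma_+(k)+\Gamma_-(k)\big]\,\frac{dk}{k^2}
\ee
is a probability distribution. The production rate per unit volume is an average over it. Using $w=sT$ and $q=k/T$,
\bea
\gamma&=&\int\!\frac{d^3k}{(2\pi)^3}\,n_F\,(\Gamma_++\Gamma_-)=\frac{sT^5}{\pi F^2}\,\cE(T),
\label{eq:gamma}\\
\cE(T)&=&\int dP\ \frac{q^4}{e^q+1}.
\label{eq:E}
\eea
The function being averaged peaks at the solution of $q=4(1+e^{-q})$, which is $q_*=4.068$. Therefore
\be
0\le\cE(T)\le\kappa,\qquad\kappa=q_*^3(q_*-4)=4.61 .
\label{eq:kappa}
\ee

\subsection{Decays, Scattering and Loops}

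Let us see how the familiar modes of production share the total weight. In a free gas, consider two partner states $A$ and $B$ with $\Delta=m_A^2-m_B^2>0$ and occupation numbers $n_A$ and $n_B$. The squared amplitude for $A\to BG$ is $\Delta^3/F^2$, corresponding to the standard width $\Delta^4/16\pi F^2m_A^3$. This pair contributes
\be
\frac{\pi\Delta^3}{kF^2}\int\!\frac{d^3p}{(2\pi)^32E}\,\delta(2k\ell-\Delta)\big[n_B(E)+n_A(E+k)\big]
\label{eq:free}
\ee
to $\Gamma_++\Gamma_-$. Here $(E,{\bf p})$ is the momentum of $B$, and $\ell=E-p_z$. Upon integrating with $dk/k^2$, the splitting $\Delta$ cancels and we are left with
\be
\frac{2\pi}{F^2}\int\!\frac{d^3p}{(2\pi)^3}\,\frac{\ell^2}{E}\,(n_B+n_A)=\frac{2\pi}{F^2}\,(w_B+w_A).
\ee
For the second term we used that $A$ and $B$ have the same $\ell$ and ${\bf p}_\perp$, and that $d^3p/E=d\ell\,d^2p_\perp/\ell$. Summing over pairs confirms \Eq{eq:sum}, including its normalization.

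In a free gas, then, $P$ is the distribution of $k=\Delta/2\ell$, weighted by enthalpy. For $m_B\gg T$ it collapses onto $k=m_A-m_B$. A gas of heavy multiplets split by $q_*T$ thus has $\cE\to\kappa$, so the constant in \Eq{eq:kappa} is the best possible.

For $m_B=0$, the integrand of $\gamma$ contains $n_F(k)(n_B+n_A)=n_A(1\pm n_B)$ over the region $4kE>m_A^2$. Expanding in exponentials gives
\be
\gamma_A=\frac{m_A^7T}{32\pi^3F^2}\sum_{j\ge i\ge1}\frac{\eta_{ij}}{\sqrt{ij}}\,K_1\!\left(\sqrt{ij}\,\frac{m_A}{T}\right),
\label{eq:gammaA}
\ee
where $\eta_{ij}=(-1)^{j-i}$ for a scalar parent and $(-1)^{i-1}$ for a fermion. Inserting this into \Eq{eq:yield} with $T_R\gg m_A$, and using $\int_0^\infty dx\,x^3K_1(x)=3\pi/2$, we find
\be
Y_{3/2}=\frac{405\sqrt{10}}{128\pi^5}\,\frac{\mPl}{g_*^{3/2}F^2}\sum_Ac_A\,m_A^3 .
\label{eq:plateau}
\ee
The sum runs over single states, and $c_A=\sum\eta_{ij}(ij)^{-5/2}$ equals $0.89$ for scalars and $1.29$ for fermions. Setting $c_A=1$ reproduces \cite{CEH}. The departures from unity are the known effect of quantum statistics \cite{micromegas}.

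Interactions provide a much more demanding test. For a dilute gas of one massless state, $\Gamma_\pm$ is the thermal average of $\sigma_\pm\ell/E$, where $\sigma_\pm(\hat s)$ is the total goldstino cross section at $\hat s=2k\ell$. In this limit \Eq{eq:sum} reads
\be
\frac{F^2}{\pi}\int\frac{d\hat s}{\hat s^2}\,(\sigma_++\sigma_-)=1 .
\label{eq:one}
\ee
At tree level the superpartner resonance saturates the integral. Any weight gained by scattering must therefore be cancelled exactly by loop corrections to the resonance.

We now verify this for a quark target in supersymmetric QCD with a massless gluino. We use dimensional reduction in $4-2\epsilon$ dimensions, with the renormalization scale equal to the squark soft mass $m$, so that the goldstino coupling is $m^2/F$. Corrections to \Eq{eq:one} are quoted in units of $a=\alpha_sC_F/2\pi$. They come from three sources.

First, there are gluon loops and gluon emission in $Gq\to\tilde q$. These are the same as in resonant leptoquark production. With $z=m_{\rm pole}^2/\hat s$, the $\overline{\rm MS}$ result of \cite{GS} is $\sigma=(\pi m^4/F^2\hat s)\,[\delta(1-z)+aC(z)]$, where
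\bea
C(z)&=&-\frac{\pi^2}{3}\delta(1-z)-\frac{2z}{(1-z)_+}-\frac{1+z^2}{1-z}\ln z\nonumber\\
&&+\,2(1+z^2)\left(\frac{\ln(1-z)}{1-z}\right)_+ .
\eea
The moment that enters \Eq{eq:one} is
\be
\int_0^1\!dz\,zC=-\frac{\pi^2}{3}+3+\left(\frac{\pi^2}{3}-\frac{85}{36}\right)+\frac{121}{18}=\frac{265}{36}.
\ee
Restoring the subtracted collinear pole adds $-\epsilon^{-1}\int dz\,zP_{qq}/C_F=4/3\epsilon$. Emission of $\epsilon$-scalars, which converts the result to dimensional reduction, adds $-\int dz\,z(1-z)=-1/6$.

Second, the position and residue of the resonance are shifted. The tree-level integral is $m^4/m_{\rm pole}^4$, and $m_{\rm pole}^2=m^2(1+a)$ \cite{PBMZ}, which contributes $-2$. The gluino loop multiplies the squark kinetic term by $1+a[2-\ln(-\hat s/m^2)]$, changing the residue by $-1$. It multiplies the quark kinetic term by $1-a\int_0^1dx\,x\ln x=1+a/4$, which contributes $-1/4$.

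Third, there is the scattering $Gq\to q\tilde g$. For one goldstino helicity the squared amplitude is $2g_s^2C_F(m^4/F^2)\,\hat s^2/(\hat s-m^2)^2$. For the other, $\hat s$ is replaced by $\hat t=-y\hat s$. With $x=\hat s/m^2$, two-body phase space gives
\bea
&&\int_0^\infty\!\frac{dx}{x^{1+\epsilon}}\int_0^1\!\frac{dy}{[y(1-y)]^{\epsilon}}\left[\frac{1}{(1-x)^2}+\frac{y^2}{(1+xy)^2}\right]\nonumber\\
&&\qquad=\left(-\frac1\epsilon-3\right)+\left(-\frac{1}{3\epsilon}-\frac{17}{18}\right).
\eea
The double pole means ${\rm Re}\,(x-1+i0)^{-2}$, as follows from expanding the forward amplitude in $a$.

The poles in $\epsilon$ cancel among the three sources, and the finite parts add up to
\be
\frac{265}{36}-\frac16-2-1-\frac14-3-\frac{17}{18}=0 .
\ee
Thus \Eq{eq:one} holds at order $\alpha_s$, through a cancellation between independently computed real and virtual corrections.

\subsection{The Maximal Abundance}

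The loss term in \Eq{eq:kinetic} can only reduce the number of gravitinos. Starting from $f_\pm=0$, any expansion history therefore has
\be
Y_{3/2}\le\frac{1}{\pi F^2}\int dt\;T^5\,\cE(T)\,\frac{{\cal S}(t)}{{\cal S}_f},
\label{eq:history}
\ee
where ${\cal S}$ is the comoving entropy and ${\cal S}_f$ is its final value. Equality holds in the freeze-in regime, $f_\pm\ll n_F$.

In radiation domination ${\cal S}$ is constant, $dt=-dT/HT$, and $H=\pi\sqrt{g_*/90}\,T^2/\mPl$. This gives \Eq{eq:yield}. Applying \Eq{eq:kappa}, we arrive at the ceiling
\be
Y_{3/2}\le Y_{\rm max}=\frac{\sqrt{10}\,\kappa}{3\pi^2}\,\frac{T_R^3}{\sqrt{g_*}\,m_{3/2}^2\mPl},
\label{eq:max}
\ee
whose numerical coefficient is $0.492$.

The ceiling also holds for a varying equation of state. Suppose that $\rho\ge\pi^2g_*T^4/30$ and $s\ge2\pi^2g_*T^3/45$ throughout production, for some constant $g_*$. Write $dt=-d\rho/3Hw$. Then $H$ depends only on $\rho$, while
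\be
\frac{T^5}{w}=\frac{T^4}{s}\le\frac{45}{2\pi^2g_*}\left(\frac{30\rho}{\pi^2g_*}\right)^{1/4}.
\ee
The integral over $\rho$ is thus bounded by its value at constant $g_*$. So \Eq{eq:max} remains true, with $T_R$ defined by the initial density $\rho_R=\pi^2g_*T_R^4/30$.

Freeze-in comes close to this ceiling. Consider $n$ superpartner states with a common mass $m$, treated with Boltzmann statistics and constant $g_*$ as in \cite{CEH}. The first term of \Eq{eq:gammaA} gives
\be
\frac{Y_{3/2}}{Y_{\rm max}}=\frac{135\,n}{64\pi^4\kappa\,g_*}\;x_R^3\int_{x_R}^\infty dx\,x^3K_1(x),
\ee
where $x_R=m/T_R$. Take one partner for each standard model state, so that $n=118$ and $g_*=106.75$. At $x_R=5$ the integral is $0.83$ and the ratio is $0.54$. For this spectrum, scattering, thermal masses and all higher orders together can at most roughly double the tree-level yield. No other spectrum or choice of couplings can do better.

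So far reheating has been instantaneous, but the plasma may have been much hotter than $T_R$ while the inflaton was decaying. Rates proportional to $T^8$ are known to be insensitive to this era \cite{GMOP}. Since ours is bounded by such a rate, we can make the statement quantitative for every spectrum.

Let a pressureless inflaton decay at a constant rate $\Gamma_\phi$ into an initially empty bath, which thermalizes promptly and has constant $g_*$. Define $T_R$ as the temperature at which the radiation-dominated expansion rate is $H_R=2\Gamma_\phi/5$. Let $h=H/H_R$, and let $r$ be the fraction of the energy in radiation, so that $T^4=rh^2T_R^4$. The Friedmann and continuity equations give
\bea
\dot h&=&-\tfrac12H_R\,h^2\,(3+r),\nonumber\\
\frac{d(rh)}{dt}&=&\tfrac12H\,\big[5(1-r)-rh\,(5-r)\big],\nonumber\\
\frac{d\ln{\cal S}}{dt}&=&\frac{15}{8}\,H_R\,\frac{1-r}{r}.
\eea
The second line is negative at $rh=1$, so $r\le\min(1,1/h)$ at all times. For $h>1$, the first and third lines then imply
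\be
-\frac{d\ln{\cal S}}{dh}=\frac{15\,(1-r)}{4h^2\,r(3+r)}\ge\frac{15\,(h-1)}{4h\,(3h+1)}.
\ee
Integrating from $h=1$, we find ${\cal S}/{\cal S}_f\le h^{15/4}\,[4/(3h+1)]^5$. Furthermore,
\be
T^5\,dt=\frac{T_R^5}{H_R}\,\frac{2r^{5/4}}{3+r}\,\sqrt h\;|dh|,
\ee
which increases with $r$. The integral in \Eq{eq:history} is therefore at most $\kappa T_R^5/H_R$ times
\be
\int_0^1\frac{\sqrt h}{2}\,dh+\int_1^\infty\frac{2\cdot4^5\,h^4}{(3h+1)^6}\,dh=\frac13+\frac25\left[\frac{4^5}{3^5}-1\right].
\ee
Instantaneous reheating corresponds to the first term alone. Including the inflaton era thus raises the ceiling by a factor smaller than $4.9$, however high the maximum temperature, so long as the plasma is described by the softly broken theory.

\subsection{Reconstructing the Reheating Temperature}

Suppose now that thermal gravitinos make up the dark matter, so that $m_{3/2}Y_{3/2}=\xi\simeq0.44$ eV. Then \Eq{eq:max} requires
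\be
T_R\ge2.8\ {\rm TeV}\,\left(\frac{m_{3/2}}{\rm GeV}\right)^{1/3}\left(\frac{g_*}{100}\right)^{1/6}.
\label{eq:TRm}
\ee
Every contour of the observed abundance in the $(m_{3/2},T_R)$ plane, including those of \cite{CEH}, must lie above this one line. The degenerate spectrum considered above comes within about $25\%$ of it.

The gravitino mass can be traded for collider observables through $\tNLSP=48\pi\,m_{3/2}^2\mPl^2/\mNLSP^5$. This tree-level width, for a light daughter, is used only to convert units, and any correction to it simply rescales $\tNLSP$. In the freeze-in regime, \Eq{eq:yield} becomes
\be
\tNLSP=\frac{480}{\pi^3g_*\,\xi^2\,\mNLSP^5}\left[\int_0^{T_R}dT\,T^2\,\cE(T)\right]^2 .
\label{eq:tauexact}
\ee
This is the lifetime relation of \cite{CEH} with all thermal processes included. The bracket cannot exceed $\kappa T_R^3/3$, which gives \Eq{eq:tau}. Because \Eq{eq:max} allows for inverse processes, the inequality holds outside the freeze-in regime as well. The degenerate spectrum reaches $0.54^2\simeq0.3$ of the limit. Solving for the reheating temperature,
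\be
T_R\ge3.0\ {\rm TeV}\left(\frac{\tNLSP}{\rm sec}\right)^{\frac16}\left(\frac{\mNLSP}{\rm TeV}\right)^{\frac56}\left(\frac{g_*}{100}\right)^{\frac16}.
\label{eq:TRtau}
\ee
Allowing for the inflaton era weakens Eqs.~(\ref{eq:TRm}) and (\ref{eq:TRtau}) by at most a factor of $4.9^{1/3}\simeq1.7$.

The same two measurements are known to give upper limits on $T_R$, through the perturbative scattering rate and a lower limit on the gaugino masses \cite{collider}. \Eq{eq:TRtau} bounds $T_R$ from the other side, and it needs no information about any heavier superpartner. If the reheating temperature were found to be lower, thermal production could not be the origin of gravitino dark matter in any theory of the class considered here.

\section{Conclusions}

The supersymmetry algebra fixes the total spectral weight for goldstino production in a plasma, \Eq{eq:sum}. The superpartner masses and couplings decide only how this weight is distributed in momentum. This extends the tree-level relation between the dark matter abundance and the NLSP lifetime to \Eq{eq:tauexact}, in which all of the dynamics is contained in one bounded function. The bound on that function is optimal, and it yields a ceiling on the abundance and a floor on $T_R$ which hold for every spectrum, to all orders in the gauge and Yukawa couplings.

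The sum rule does not determine the shape of the distribution $P$. In particular, we have not computed the order $\alpha_s$ shift of the freeze-in plateau in \Eq{eq:plateau}. When $T_R$ lies far above all superpartner masses, most of the weight sits at $k\ll T$ during the hottest epoch, and perturbative estimates are much smaller than our ceiling. The ceiling is strongest for $T_R$ somewhat below the superpartner masses, where the high-temperature expansion does not apply. A future calculation of the rate at any temperature can be tested against \Eq{eq:sum}.

\begin{thebibliography}{99}

\bibitem{MMY} T.~Moroi, H.~Murayama and M.~Yamaguchi, Phys.\ Lett.\ B {\bf 303}, 289 (1993).

\bibitem{FIMP} L.~J.~Hall, K.~Jedamzik, J.~March-Russell and S.~M.~West, JHEP {\bf 03}, 080 (2010), arXiv:0911.1120.

\bibitem{CEH} C.~Cheung, G.~Elor and L.~Hall, Phys.\ Rev.\ D {\bf 84}, 115021 (2011), arXiv:1103.4394.

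\bibitem{HRV} L.~J.~Hall, J.~T.~Ruderman and T.~Volansky, arXiv:1302.2620.

\bibitem{MS} A.~Monteux and C.~S.~Shin, arXiv:1505.03149.

\bibitem{scatt} M.~Bolz, A.~Brandenburg and W.~Buchm\"uller, hep-ph/0012052; J.~Pradler and F.~D.~Steffen, hep-ph/0608344; V.~S.~Rychkov and A.~Strumia, hep-ph/0701104; H.~Eberl, I.~D.~Gialamas and V.~C.~Spanos, arXiv:2010.14621.

\bibitem{BGJ} K.~Bouzoud, J.~Ghiglieri and G.~Jackson, arXiv:2609.20937.

\bibitem{LR} R.~G.~Leigh and R.~Rattazzi, hep-ph/9503402.

\bibitem{Fischler} W.~Fischler, Phys.\ Lett.\ B {\bf 332}, 277 (1994).

\bibitem{AW} S.~L.~Adler, Phys.\ Rev.\ Lett.\ {\bf 14}, 1051 (1965); W.~I.~Weisberger, Phys.\ Rev.\ Lett.\ {\bf 14}, 1047 (1965). For the null-plane formulation see S.~R.~Beane and T.~J.~Hobbs, arXiv:1512.00098.

\bibitem{VA} D.~V.~Volkov and V.~P.~Akulov, Phys.\ Lett.\ B {\bf 46}, 109 (1973).

\bibitem{Bellazzini} B.~Bellazzini, arXiv:1605.06111.

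\bibitem{BHS} J.-P.~Blaizot, Y.~Hidaka and D.~Satow, arXiv:1510.06525.

\bibitem{LP} R.~Lasenby and A.~Prabhu, arXiv:2110.01587.

\bibitem{Fayet} P.~Fayet, Phys.\ Lett.\ B {\bf 84}, 421 (1979).

\bibitem{BSW} D.~B\"odeker, M.~Sangel and M.~W\"ormann, arXiv:1510.06742.

\bibitem{micromegas} G.~B\'elanger, F.~Boudjema, A.~Goudelis, A.~Pukhov and B.~Zald\'ivar, arXiv:1801.03509.

\bibitem{GS} A.~Greljo and N.~Selimovi\'c, arXiv:2012.02092, Eq.~(2.3).

\bibitem{PBMZ} D.~M.~Pierce, J.~A.~Bagger, K.~T.~Matchev and R.-J.~Zhang, hep-ph/9606211.

\bibitem{GMOP} M.~A.~G.~Garcia, Y.~Mambrini, K.~A.~Olive and M.~Peloso, arXiv:1709.01549.

\bibitem{collider} K.-Y.~Choi, L.~Roszkowski and R.~Ruiz de Austri, arXiv:0710.3349; F.~D.~Steffen, arXiv:0806.3266.

\end{thebibliography}

\end{document}
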